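# Duals make coproducts into biproducts: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garner and Schäppi proved that a monoidal category whose finite coproducts are preserved by tensoring on the left has finite biproducts exactly when $0$ and $I+I$ have right duals. Their proof first enriches the category in commutative monoids. We verify the universal property of the product directly, in a few lines, from a single universal arrow. This argument uses no addition of morphisms and no monoidal structure, and it works one object at a time.

## 1. The theorem and its history

In a category with a zero object, a coproduct with injections $\iota_i$ has *projections* $p_i$, defined by $p_i\iota_i=1$ and $p_i\iota_j=0$ for $j\ne i$. The coproduct is a *biproduct* if these projections form a product cone. A category is *semi-additive* if its hom-sets carry commutative monoid structures preserved by composition in each variable. Throughout, $+$ denotes the coproduct of objects or of maps, never addition in a hom-set.

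In a monoidal category we suppress the associativity and unit constraints, as the coherence theorem permits [6]. As in [4], a *right dual* of $V$ is an object $Y$ with a map $\kappa\colon I\to Y\otimes V$ such that, for all $X$ and $B$, every map $X\to B\otimes V$ has the form

$$X\xrightarrow{\;X\otimes\kappa\;}X\otimes Y\otimes V\xrightarrow{\;g\otimes V\;}B\otimes V \tag{D}$$

for exactly one $g\colon X\otimes Y\to B$.

**Theorem** (Garner–Schäppi [4, Theorems 2 and 3]). *Let $(\mathcal C,\otimes,I)$ be a monoidal category with an initial object $0$ and a coproduct $I+I$, both preserved by every functor $A\otimes(-)$. The following are equivalent.*

* **(a)** *$0$ and $I+I$ have right duals.*
* **(b)** *$0$ is a zero object, and every binary coproduct that exists is a biproduct.*
* **(c)** *$\mathcal C$ is semi-additive.*

*In particular, if $\mathcal C$ has finite coproducts, then it has a zero object and finite biproducts if and only if* (a) *holds.*

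The last sentence follows from (a)⇔(b) by iterating binary biproducts. The substance of the theorem is (a)⇒(b).

### Previous proofs

Houston [5] proved that finite coproducts in a compact closed category are biproducts. His argument uses both products and coproducts. Barton [1] asked whether (a) suffices in the symmetric monoidal closed case. As recounted in [4], Schäppi showed that it does, and Garner then found the simpler and more general proof given there. That proof reaches (b) from (a) in five stages:

1. Prove a recognition lemma for terminal objects, and apply it to $0$.
2. Construct a counital comagma on $I$, and transport it naturally to all objects.
3. Use it to define a bilinear unital operation on hom-sets.
4. Prove this operation medial, hence associative and commutative by the Eckmann–Hilton argument.
5. Use the resulting sums and the recognition lemma, now in a category of cones, to obtain products.

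Zekić [7] later gave an elementary proof of a slight generalisation, and an analogue for infinite biproducts. I cite that paper from memory of its abstract and have not been able to consult its text. The comparisons made here are therefore with [4] and [5].

### What is new

We prove (a)⇒(b) without passing through (c). The observation is that the universal arrow which constructs a map into $A_1+A_2$ with prescribed components also proves that map unique. Stages 2–5 are thereby replaced by the Lemma below, and stage 1 is read off from (D).

The Lemma is also more general than this implication. It concerns one object of a category that need be neither monoidal nor semi-additive (see §5).

The ingredients have precedents. Our formula for the map with prescribed components extends the formula for the comultiplication of $I$ in [4]. The retraction in (2) is akin to the split idempotents of [5]. The statement about $0$ alone is folklore; see [2].

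Section 2 contains the whole proof of (a)⇒(b). Sections 3 and 4 prove the remaining implications in full. They are routine, and no novelty is claimed for them.

## 2. From duals to biproducts

Let $\mathcal C$ be any category with a zero object in which all coproducts $B+B$ exist. Projections are natural:

$$p_i(u_1+u_2)=u_i\,p_i. \tag{1}$$

For a coproduct $S=A_1+A_2$, put $d=\iota_1+\iota_2\colon A_1+A_2\to S+S$. Then

$$(p_1+p_2)\,d=1_S,\qquad\qquad (p_i+p_i)\,d=\iota_i\,p_i\colon\ S\to A_i+A_i. \tag{2}$$

These identities are checked on each summand. For instance, both sides of the last one restrict to $\iota_i$ on the $i$-th summand and to $0$ on the other.

**Lemma.** *Suppose $\eta\colon X\to D+D$ is universal, meaning that every map $X\to B+B$ equals $(u+u)\eta$ for exactly one $u\colon D\to B$. Then for every coproduct $S=A_1+A_2$ and all maps $f_i\colon X\to A_i$, there is exactly one $h\colon X\to S$ with $p_ih=f_i$ for $i=1,2$.*

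*Proof.* Let $u_i\colon D\to A_i$ be the unique map with $(u_i+u_i)\eta=\iota_if_i\colon X\to A_i+A_i$.

*Existence.* The map $h=(u_1+u_2)\eta$ works, since by (1)

$$p_ih=u_ip_i\eta=p_i(u_i+u_i)\eta=p_i\iota_if_i=f_i.$$

*Uniqueness.* Given any solution $h$, write

$$dh=(w+w)\eta\qquad\text{with } w\colon D\to S.$$

By (2), composing this equation with $p_i+p_i$ gives $\iota_if_i=(p_iw+p_iw)\eta$, so $p_iw=u_i$. Composing it with $p_1+p_2$ instead gives $h=(p_1w+p_2w)\eta=(u_1+u_2)\eta$. ∎

Now take $\mathcal C$ as in the Theorem. Write $2=I+I$, with injections $e_1,e_2$. By hypothesis we may take $B+B$ to be $B\otimes2$, with injections $B\otimes e_i$. Then $u+u=u\otimes2$ for every map $u$.

**Proof of (a)⇒(b).** Apply (D) with $V=0$ and $B=I$. The middle object $X\otimes Y\otimes0$ is initial, so it has exactly one map to $0$. The composite of that map with $X\otimes\kappa$ is therefore the one and only map $X\to0$. Hence $0$ is a zero object.

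For $V=2$, condition (D) says that $\eta=X\otimes\kappa$ is universal in the sense of the Lemma, with $D=X\otimes Y$. So the Lemma applies to every $X$, which says that every binary coproduct is a biproduct. ∎

## 3. From biproducts to duals

**Proof of (b)⇒(a).** Every $B\otimes0$ is a zero object, so $\mathcal C(X\otimes0,B)$ and $\mathcal C(X,B\otimes0)$ are singletons. Hence the unique map $I\to0\otimes0$ makes $0$ a right dual of itself.

Let $q_1,q_2\colon2\to I$ be the projections. The functor $B\otimes(-)$ preserves the zero object, and hence zero maps. So the projections of $B\otimes2$ are the maps $B\otimes q_i$, and by (b) they form a product cone.

Define $\kappa\colon I\to2\otimes2$ by $(2\otimes q_i)\kappa=e_i$. For any $g\colon X\otimes2\to B$,

$$(B\otimes q_i)(g\otimes2)(X\otimes\kappa)=g\,(X\otimes2\otimes q_i)(X\otimes\kappa)=g\,(X\otimes e_i).$$

Thus a given $f\colon X\to B\otimes2$ equals $(g\otimes2)(X\otimes\kappa)$ if and only if $g(X\otimes e_i)=(B\otimes q_i)f$ for $i=1,2$. Exactly one $g$ satisfies these equations, because the $X\otimes e_i$ are coproduct injections. So $2$ is a right dual of itself. ∎

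This completes the characterisation of finite biproducts.

## 4. The reformulation as semi-additivity

The equivalence (b)⇔(c) is classical; compare [6, §VIII.2]. We include the proof to show that it needs only an initial object and the coproducts $B+B$. We write $*$ for addition of maps.

**Proof of (b)⇒(c).** For $f,g\colon X\to B$, let $\langle f,g\rangle\colon X\to B+B$ be the map with components $f$ and $g$. Put $f*g=\nabla\langle f,g\rangle$, where $\nabla\colon B+B\to B$ is the codiagonal.

Precomposition preserves $*$, because $\langle f,g\rangle x=\langle fx,gx\rangle$. So does postcomposition, because by (1)

$$k\nabla\langle f,g\rangle=\nabla(k+k)\langle f,g\rangle=\nabla\langle kf,kg\rangle.$$

Zero maps are preserved by composition. They are neutral for $*$, since $\langle f,0\rangle=\iota_1f$ and $\langle0,f\rangle=\iota_2f$.

Comparing components gives $\langle f,g\rangle*\langle h,k\rangle=\langle f*h,\,g*k\rangle$. Composing with $\nabla$ yields

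$$(f*g)*(h*k)=(f*h)*(g*k).$$

As in Eckmann–Hilton [3], setting $h=0$ gives associativity, and setting $f=k=0$ gives commutativity. ∎

**Proof of (c)⇒(b).** The identity $1_0$ is the only element of $\mathcal C(0,0)$, so it is neutral. Hence every $f=1_0f$ in the monoid $\mathcal C(X,0)$ is neutral. Thus $0$ is terminal, and the zero maps are the neutral elements.

On a binary coproduct we have $(\iota_1p_1)*(\iota_2p_2)=1$, as one checks on each summand. It follows that $(f_1,f_2)\mapsto(\iota_1f_1)*(\iota_2f_2)$ is inverse to $h\mapsto(p_1h,p_2h)$. ∎

The Theorem is proved.

## 5. What else the proof gives

The tensor product served only to supply universal arrows, so it can be removed from the statement.

**Corollary.** *A category with an initial object $0$ and all coproducts $B+B$ is semi-additive if and only if the endofunctors $B\mapsto0$ and $B\mapsto B+B$ have left adjoints.*

*Proof.* Suppose the constant functor $K$ at $0$ has a left adjoint, with unit $\varepsilon_X\colon X\to0$. Every map $X\to0$ has the form $K(g)\varepsilon_X=\varepsilon_X$, so $0$ is a zero object. The unit of the other adjunction satisfies the hypothesis of the Lemma at every $X$. This gives (b), and §4 gives (c).

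Conversely, (c) gives (b) by §4. Each of the two functors is then left adjoint to itself, by the natural bijections $\mathcal C(0,B)\cong\mathcal C(X,0)$ and $\mathcal C(X+X,B)\cong\mathcal C(X,B)^2\cong\mathcal C(X,B+B)$. ∎

**Infinite coproducts.** The Lemma and its proof hold for any index set $J$. Replace $B+B$ by the $J$-fold copower of $B$, and replace $A_1+A_2$, $u_1+u_2$, $\iota_1+\iota_2$ and $p_1+p_2$ by the corresponding $J$-indexed coproducts. Thus, in a category with a zero object and $J$-fold copowers, if the $J$-fold copower functor has a left adjoint, then every $J$-indexed coproduct that exists is a biproduct.

**One object at a time.** The Lemma also applies where there is no enrichment to construct. In the opposite of the category of groups, its hypothesis says that $B\mapsto\operatorname{Hom}(B\times B,X)$ is representable. This holds for abelian $X$, with $D=X\times X$. Conversely, if it holds, the Lemma gives a homomorphism $X\times X\to X$ restricting to the identity on both factors, which forces $X$ to be abelian. So in this category, which is not semi-additive, the hypothesis singles out exactly the abelian groups.

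## References

1. R. Barton, *Semiadditivity and dualizability of 2*, MathOverflow question, 2010.
2. T. F. Campion, *Free duals and a new universal property for stable equivariant homotopy theory*, arXiv:2302.04207, §2.3.
3. B. Eckmann and P. J. Hilton, *Group-like structures in general categories I*, Math. Ann. 145 (1962), 227–255.
4. R. Garner and D. Schäppi, *When coproducts are biproducts*, Math. Proc. Cambridge Philos. Soc. 161 (2016). Numbering follows arXiv:1505.01669.
5. R. Houston, *Finite products are biproducts in a compact closed category*, J. Pure Appl. Algebra 212 (2008), 394–400; arXiv:math/0604542.
6. S. Mac Lane, *Categories for the Working Mathematician*, 2nd ed., Springer, 1998.
7. M. Zekić, *Biproducts in monoidal categories*, Publ. Inst. Math. (Beograd) (N.S.) 110(124) (2021).
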